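\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Predator-prey dynamics: Exact survival laws for chasing by stochastic resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Brownian predator that resets at rate $Q$ to past positions of a diffusing prey has been reported to catch it in finite mean time, whatever memory it uses. We determine the long-time survival probability $S(t)$ of the prey, with proofs. In one dimension, uniform memory gives $-\ln S(t)\sim3a^*[Q(D_x+D_y)t/2D_y]^{1/3}$, where $D_x$ and $D_y$ are the diffusivities of predator and prey and $a^*\approx2.19$ is the free energy of the Edwards polymer. This is one case of a formula valid for all slowly varying memory kernels. Passive chasing has an infinite mean capture time, contrary to the earlier report. For a memory weight $s^{-\alpha}$, the boundary between finite and infinite mean is $\alpha=3/2$. We also obtain the exact leading decay for uniform memory in all higher dimensions. In three dimensions the mean becomes finite above an explicit resetting rate.
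\end{abstract}

\maketitle

Resetting can remove the long unsuccessful excursions that make a diffusive search slow. A Brownian searcher that returns to its starting point at a constant rate finds a static target in finite mean time, and the survival probability of the target decays exponentially \cite{EM,review}. Most exact results of this kind rest on a renewal equation. That tool is lost when the resetting point is drawn from the history of the process \cite{BS,BEM}.

Moving targets add a second difficulty. Toledo-Mar\'in, Boyer and Sevilla \cite{TBS} introduced a predator that resets to past positions of a Brownian prey. They solved its motion without capture. From simulations and a truncated series, they concluded that the mean capture time is finite for active, uniform and passive memory alike. Later work treated models with a simpler structure. Evans, Majumdar and Schehr \cite{EMS} found a nontrivial power law when the prey is reset at encounters, and Singh and Singh \cite{SS} let both particles return home. Recently Karmakar \cite{K} found a $t^{-1/2}$ tail, and hence an infinite mean, for a free target and a searcher that resets to one fixed point. That setting is essentially the extreme passive limit of Ref.~\cite{TBS}. To our knowledge, the survival law has remained unknown when the predator samples an extended part of the trail.

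In this Letter we find that law. The surviving prey has to avoid its own trail, and its statistical weight becomes that of a self-repelling polymer with a time-dependent coupling. This yields stretched exponential decay with an exact constant. We then locate the boundary between memories with finite and infinite mean capture time, and we treat uniform memory in higher dimensions. The proofs are in the appendices.

The prey $y(t)$ is a Brownian motion on the line with diffusivity $D_y>0$, started at $y_0$. The predator $x(t)$ starts at $x_0\ne y_0$ and follows the increments of an independent Brownian motion $W$ with diffusivity $D_x\ge0$. Resets occur at the points $t_1<t_2<\cdots$ of an independent Poisson process of rate $Q>0$, and we put $t_0=0$. At time $t_i$ the predator jumps to $y(s)$, where $s$ is drawn from a probability density $\phi(s;t_i)$ on $[0,t_i]$. The capture time $T$ is the first time at which $x=y$. As in Ref.~\cite{TBS}, jumping over the prey is not a capture. We write $S(t)=\Prob(T>t)$ and
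\begin{equation}
D=D_x+D_y,\qquad \ell=\sqrt{D/Q},\qquad \kappa=\frac{QD}{2D_y}.
\end{equation}
The symbol $\sim$ means that the ratio of the two sides tends to one. The letters $c$ and $C$ denote positive constants independent of $t$.

We first average over the choices of the predator. Call $[t_i,t_{i+1}]$ the $i$th \emph{epoch}. A predator that lands at $y(s)$ meets the prey during this epoch exactly when $y(s)$ lies in the interval
\begin{equation}\label{I}
I_i=\{y(u)-W(u)+W(t_i):\ t_i\le u\le t_{i+1}\}.
\end{equation}
This interval contains $y(t_i)$. Two particles at distance $z$ meet within an epoch with probability $e^{-|z|/\ell}$, so its mean length is $\E|I_i|=2\ell$. Given $y$, $W$ and the reset times, the epochs $i\ge1$ succeed independently, with probabilities
\begin{equation}\label{p}
p_i=\int_0^{t_i}ds\,\phi(s;t_i)\,\one\{y(s)\in I_i\}.
\end{equation}
Therefore, with products over $i\ge1$,
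\begin{subequations}\label{rep}
\begin{align}
S(t)&\le\E\prod_{t_{i+1}\le t}(1-p_i),\label{repU}\\
S(t)&\ge\E\Big[\one\{T\ge t_1\}\prod_{t_i\le t}(1-p_i)\Big].\label{repL}
\end{align}
\end{subequations}

Equation~\eqref{p} penalizes returns of the prey to its trail. The continuum model of such a penalty is the Edwards polymer \cite{Edwards}. For a standard Brownian motion $B$ with local time $L(u,x)$, let
\begin{equation}
H_A=\int dx\,L(A,x)^2,\qquad Z_A=\E\,e^{-H_A}.
\end{equation}
Van der Hofstad, den Hollander and K\"onig \cite{HHK1,HHK2} proved that
\begin{equation}\label{astar}
\lim_{A\to\infty}A^{-1}\ln Z_A=-a^*,\qquad a^*\approx2.19 .
\end{equation}
Here $a^*$ is the value of $a$ for which the largest eigenvalue of $2h\partial_h^2+2\partial_h+ah-h^2$ on $L^2(0,\infty)$ is zero.

The relevant scale can be guessed as follows. Let $\beta(t)=\phi(t;t)$ be the weight given to the most recent positions. A prey that drifts at speed $v$ pays $v^2/4D_y$ per unit time in log-probability. It leaves a trail of density $1/v$, and so it is caught at a rate of order $Q\ell\beta/v$. At the best $v$, both costs are of order $1/\tau(t)$, where
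\begin{equation}\label{tau}
\tau(t)=[\kappa\,\beta(t)^2]^{-1/3}.
\end{equation}

We now state the exact result. Call the kernel \emph{$\eta$-slow} if there is a $t_*>0$ such that, for all $t\ge t_*$, we have $1/(\eta Q)\le\tau(t)\le\eta t$ and
\begin{equation}\label{slow}
e^{-\eta}\le\phi(s;u)/\beta(t)\le e^{\eta}
\end{equation}
whenever $s\le u$ both lie within $\tau(t)/\eta$ of $t$. \emph{For every $\eps>0$ there is an $\eta>0$, depending only on $\eps$ and $D_x/D_y$, such that every $\eta$-slow kernel satisfies}
\begin{equation}\label{main}
\limsup_{t\to\infty}\left|\frac{-\ln S(t)}{\int_{t_*}^t du/\tau(u)}-a^*\right|\le\eps .
\end{equation}
The proof is in Appendix~\ref{app:main}. In particular, a kernel that is $\eta$-slow for every $\eta$ obeys
\begin{equation}\label{law}
-\ln S(t)\sim a^*\kappa^{1/3}\int^t du\,\phi(u;u)^{2/3}.
\end{equation}
No assumption is made on how the older parts of the trail are weighted.

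A second result covers predators that keep returning to the early trail. Following Ref.~\cite{BEM}, write $\phi(s;t)=\mu(s)/M(t)$, with a weight $\mu\ge0$ and $M(t)=\int_0^t\mu(s)ds>0$ for $t>0$. \emph{Suppose that $\mu$ is integrable and normalized so that $M(\infty)=1$. Then, for every $\eps>0$ and all $t\ge1/Q$,}
\begin{subequations}\label{norm}
\begin{align}
S(t)&\le C\,t^{-1/2},\label{normU}\\
S(t)&\ge\frac{c_\eps}{\sqrt t}\exp\!\left[-(8+\eps)\sqrt{\frac{2\kappa}{\pi}}\int_0^t\!ds\,\sqrt s\,\mu(s)\right].\label{normL}
\end{align}
\end{subequations}
The proof is in Appendix~\ref{app:norm}. Thus the mean capture time $\langle T\rangle=\int_0^\infty S(t)dt$ is infinite whenever $\int_0^\infty\sqrt s\,\mu(s)ds<\infty$.

We apply these results first to the strategies of Ref.~\cite{TBS}, for which $\mu(s)\propto e^{-\lambda s}$. Appendix~\ref{app:cases} checks the hypotheses. For the \emph{uniform} strategy, $\lambda=0$, Eq.~\eqref{law} gives
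\begin{equation}\label{uniform}
-\ln S(t)\sim3a^*\left[\frac{Q(D_x+D_y)}{2D_y}\,t\right]^{1/3}.
\end{equation}
All moments of $T$ are finite, but no exponential moment is. Replacing $p_i$ by its average over a free prey would give the power $t^{1/2}$ instead of $t^{1/3}$.

For the \emph{active} strategy, $\lambda<0$, the decay is exponential. The lower and upper limits $\Gamma_\mp$ of $-t^{-1}\ln S(t)$ satisfy $0<\Gamma_-\le\Gamma_+\le Q$. They vanish nonanalytically as the memory becomes uniform:
\begin{equation}\label{active}
\Gamma_\pm\sim a^*\kappa^{1/3}|\lambda|^{2/3},\qquad\lambda\to0^-.
\end{equation}

For the \emph{passive} strategy, with any $\lambda>0$, Eq.~\eqref{norm} gives $c\,t^{-1/2}\le S(t)\le C\,t^{-1/2}$. Hence
\begin{equation}\label{iff}
\langle T\rangle<\infty\quad\text{if and only if}\quad\lambda\le0 .
\end{equation}
This proves the conclusion of Ref.~\cite{TBS} for two strategies and disproves it for the third. The mean number of resets up to capture equals $Q\langle T\rangle$, by optional stopping for the Poisson process, so it is also infinite for $\lambda>0$. The series of Ref.~\cite{TBS} keeps at most two resets, and the Monte Carlo scheme described there for $\lambda\to\infty$ draws each new separation from the free Gaussian law. Both omit the correlation that produces the tail: a prey that is far away at one reset is still far away at the next.

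To locate the boundary between the two behaviors, take $\mu(s)\propto(1+s/t_m)^{-\alpha}$ with a time scale $t_m$. For $\alpha<3/2$, Eq.~\eqref{law} shows that $-\ln S(t)/3a^*$ is asymptotic to
\begin{equation}\label{power}
\begin{cases}
[(1-\alpha)^2\kappa t]^{1/3},&\alpha<1,\\[3pt]
[\kappa t/\ln^2(t/t_m)]^{1/3},&\alpha=1,\\[3pt]
\dfrac{[(\alpha-1)^2\kappa t_m]^{1/3}}{3-2\alpha}\Big(\dfrac{t}{t_m}\Big)^{1-2\alpha/3},&1<\alpha<\frac32 .
\end{cases}
\end{equation}
For $\alpha>3/2$, Eq.~\eqref{norm} shows that $S(t)$ is of order $t^{-1/2}$. The range $1<\alpha<3/2$ is notable. There the weight is normalizable, so the predator has a stationary distribution in the absence of capture, and yet $T$ has finite moments of all orders.

At $\alpha=3/2$ the outcome depends on the resetting rate. The lower and upper limits $\theta_\mp$ of $-\ln S(t)/\ln t$ satisfy
\begin{subequations}\label{crit}
\begin{gather}
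\tfrac12\le\theta_-\le\theta_+\le\tfrac12+\sqrt{32\kappa t_m/\pi},\label{crita}\\
\theta_\pm\sim a^*(\kappa t_m/4)^{1/3},\qquad Qt_m\to\infty,\label{critb}
\end{gather}
\end{subequations}
where the last limit is taken at fixed $D_x/D_y$. The mean is thus infinite for $\kappa t_m<\pi/128$ and finite for large $Qt_m$. We have not proved that $\theta_-=\theta_+$, or that $\Gamma_-=\Gamma_+$, at fixed parameters.

Finally, consider uniform memory in dimension $d\ge2$. Capture now occurs when $|x-y|\le\rho$, and we assume $|x_0-y_0|>\rho>0$. With $K_\nu$ the modified Bessel function, set
\begin{equation}\label{omega}
\omega_d=\frac{Q}{D_y}\left[\frac{\rho^2}{2}+\rho\ell\,\frac{K_{d/2-2}(\rho/\ell)}{K_{d/2-1}(\rho/\ell)}\right].
\end{equation}
We show in Appendix~\ref{app:dim} that
\begin{equation}\label{dim}
-\ln S(t)\sim
\begin{cases}
\frac14\,\omega_2\ln^2t,&d=2,\\[3pt]
\dfrac{\omega_d}{d-2}\,\ln t,&d\ge3 .
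\end{cases}
\end{equation}
Capture is therefore certain in every dimension. Its mean time is always finite for $d=2$. For $d=3$ we have $\omega_3=Q(\rho^2/2+\rho\ell)/D_y$, so the mean is finite above, and infinite below, the rate
\begin{equation}
Q_c=\big(\sqrt{D+2D_y}-\sqrt D\big)^2/\rho^2 .
\end{equation}

In conclusion, chasing along a trail in one dimension is governed at long times by the Edwards polymer. For slowly varying memory, the decay of $S(t)$ depends at leading order only on the weight that the predator gives to the freshest part of the trail. Among power-law memories, the mean capture time is finite if this weight decays more slowly than $t^{-3/2}$ and infinite if it decays faster. In higher dimensions, with uniform memory, avoiding the trail gains the prey nothing at leading order, and the decay is set by the mean capture probability per reset.

\appendix

\section{Derivation of Eq.~\eqref{main}}\label{app:main}

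In all appendices we choose units with $Q=1$ and $2D_y=1$. Then $y$ is a standard Brownian motion, $\kappa=\ell^2$ and $\beta=1/(\ell\tau^{3/2})$. We put $\Xi(t)=\int_{t_*}^tdu/\tau(u)$, which diverges because $\tau(u)\le\eta u$. We may assume $\eps<1$.

Besides Eq.~\eqref{astar}, we use two published facts about the Edwards model (Theorems 1.1 and 1.3 of Ref.~\cite{HHK2} and the discussion after the latter, in the arXiv numbering). There is a speed $v^*>0$ with the following properties.
\begin{itemize}
\item[(E1)] Under the law $e^{-H_A}d\Prob/Z_A$, the ratio $|B(A)|/A$ tends to $v^*$ in probability.
\item[(E2)] The limit $\Lambda(\xi)=\lim_{A\to\infty}A^{-1}\ln\E\,e^{-H_A+\xi B(A)}$ exists, and $\Lambda(\xi)=-a^*+v^*\xi+o(\xi)$ as $\xi\to0^+$.
\end{itemize}
The idea of cutting a weakly interacting path into long Edwards pieces and gluing directed pieces together comes from Ref.~\cite{HHK3}, which treats self-repelling lattice walks. Here the interaction must first be extracted from the capture probabilities \eqref{p}, and its strength varies along the path.

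\subsection{A single block}

Fix $A$. Start $y$ at the origin and let $B(u)=\tau^{-1/2}y(\tau u)$, with local time $L$ and energy $H_A$. Define
\begin{equation}\label{Y}
Y_i=\frac1{\ell\tau^{3/2}}\int_0^{t_i}ds\,\one\{y(s)\in I_i\}.
\end{equation}
Sums and maxima run over $i\ge0$ with $t_i\le A\tau$. We claim that, in probability as $\tau\to\infty$,
\begin{subequations}\label{block}
\begin{gather}
\max_i|I_i|/\sqrt\tau\to0,\qquad\max_iY_i\to0,\label{blocka}\\
\sum_iY_i-H_A\to0,\label{blockb}\\
\sum_i\frac{|I_i|}{\tau}f\big(B(t_i/\tau)\big)-2\ell\int_0^A\!du\,f(B(u))\to0,\label{blockc}
\end{gather}
\end{subequations}
for any fixed continuous function $f$.

The pairs $(t_{i+1}-t_i,|I_i|)$ are independent and identically distributed, with means $(1,2\ell)$ and finite variances. This gives the first limit in Eq.~\eqref{blocka}. By the law of large numbers, the distribution function of the measure
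\[
\nu_\tau=\tau^{-1}\sum_i|I_i|\,\delta_{t_i/\tau}
\]
converges to $2\ell u$, uniformly on $[0,A]$. Let $F_\tau$ be a random continuous function whose law does not depend on $\tau$. Approximating it uniformly by step functions on a fixed grid gives
\begin{equation}\label{avg}
\int F_\tau\,d\nu_\tau-2\ell\int_0^AF_\tau\,du\to0
\end{equation}
in probability. This step does not require $F_\tau$ and $\nu_\tau$ to be independent. The choice $F_\tau=f(B)$ proves Eq.~\eqref{blockc}.

Next, the occupation formula and the joint continuity of $L$ \cite{RY} give
\[
Y_i=\frac{|I_i|}{\ell\tau}\Big[L\big(t_i/\tau,B(t_i/\tau)\big)+r_i\Big],\qquad\max_i|r_i|\to0,
\]
because the short interval $I_i/\sqrt\tau$ contains $B(t_i/\tau)$. This proves the second limit in Eq.~\eqref{blocka}. Equation~\eqref{blockb} follows from Eq.~\eqref{avg} with $F_\tau(u)=L(u,B(u))$, since
\[
2\int_0^A\!du\,L(u,B(u))=2\int\!dx\int_0^A\!L(u,x)\,d_uL(u,x)=H_A .
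\]
The only model parameter that enters these limits is $D_x/D_y$.

\subsection{Upper bound on $S(t)$}\label{app:upper}

Choose $A$ with $Z_A<e^{-(a^*-\eps/2)A}$, and let $\eta<1/A$. Cut time into blocks at $u_0=t_*$ and $u_{k+1}=u_k+A\tau(u_k)$. In block $k$, define $Y_i$ as in Eq.~\eqref{Y}, with $\tau=\tau(u_k)$ and with the integral starting at $u_k$. Let $X_k$ be the sum of $Y_i$ over the epochs contained in the block. For these epochs, Eq.~\eqref{slow} gives $p_i\ge e^{-\eta}Y_i$.

The variable $X_k$ depends only on the reset times and the increments of $y$ and $W$ in block $k$, so the $X_k$ are independent. Equation~\eqref{repU} and Jensen's inequality give
\[
S(t)\le\prod_{u_{k+1}\le t}\E\,e^{-e^{-\eta}X_k}\le\prod_{u_{k+1}\le t}\big(\E\,e^{-X_k}\big)^{e^{-\eta}}.
\]
Now $X_k$ differs from the sum in Eq.~\eqref{blockb} by one term. By Eq.~\eqref{block} and bounded convergence, $\E\,e^{-X_k}\to Z_A$ as $\tau\to\infty$. Since $\tau\ge1/\eta$, for small $\eta$ we have $\E\,e^{-X_k}\le e^{-(a^*-\eps/2)A}$ for every $k$. Each block adds at most $e^\eta A$ to $\Xi$, so the product has at least $e^{-\eta}\Xi(t)/A-1$ factors. Therefore
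\begin{equation}\label{half1}
\liminf_{t\to\infty}\frac{-\ln S(t)}{\Xi(t)}\ge e^{-2\eta}(a^*-\eps/2).
\end{equation}

\subsection{Polymer pieces that can be joined}

Let $\mathcal A$ be the set of paths $B$ on $[0,A]$ that satisfy
\begin{equation}\label{calA}
\begin{gathered}
-\tfrac12\le B(u)\le B(A)+\tfrac12\quad\text{for all }u,\\
B(A)\ge10,\qquad H_A\le(a^*+2)A,\\
L(A,x)\le C_1\quad\text{for }x\le3\text{ and for }x\ge B(A)-3 .
\end{gathered}
\end{equation}
We show that there is an absolute constant $C_1$ such that, for every $\eps>0$, there are arbitrarily large $A$ with
\begin{equation}\label{bridge}
\E[e^{-H_A};\mathcal A]\ge e^{-(a^*+\eps/3)A}.
\end{equation}

Fix a small $\delta\in(0,v^*)$ and a large integer $N$. Let $\mathcal B$ be the set of paths of duration $N$ that satisfy $B(N)\ge(v^*-\delta)N$ and $H_N\le(a^*+1)N$ and that stay in $[-3\delta N,B(N)+3\delta N]$. We estimate the weight $\E[e^{-H_N};\mathcal B]$.

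By (E1) and symmetry, the first condition alone has weight $(\frac12+o(1))Z_N$. Paths that violate the second have weight at most $e^{-(a^*+1)N}$. Paths that oscillate by more than $\delta N$ in some interval $[j,j+1]$ have probability at most $CNe^{-\delta^2N^2/8}$. If any other path satisfies the first condition and violates the third, there is an integer $j\le N$ for which $B(j)$ or $B(N)-B(j)$ exceeds $(v^*+\delta)N$.

The energy of a path is at least the sum of the energies of its parts. By (E2) we can choose $\xi>0$ with $\Lambda(\xi)\le-a^*+\xi(v^*+\delta/2)$. The weight of this last class of paths is then at most
\begin{multline*}
2e^{-\xi(v^*+\delta)N}\sum_{j=0}^NZ_{N-j}\,\E\,e^{-H_j+\xi B(j)}\\
\le e^{-a^*N-\xi\delta N/2+o(N)}.
\end{multline*}
All three losses are $o(Z_N)$, so $\mathcal B$ has weight at least $Z_N/3$ for large $N$.

Call a path of duration one a \emph{step} if, relative to its starting point, it stays in $[-\frac12,2]$, ends in $[\frac32,2]$, and has local time at most $C_1/2$ at every level. Fix $C_1$ so large that a step has probability $q>0$. Put $m=\lceil3\delta N\rceil$, which is at least $8$ for large $N$, and $A=N+2m$. Join $m$ steps, a path from $\mathcal B$, and $m$ further steps.

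No level is visited by more than two steps. Their total local time is therefore at most $C_1$, and the integral of its square is at most $2mC_1$. The middle path stays at least $m/2\ge4$ above $0$ and below $B(A)$. If $H_N$ is its energy, the Cauchy--Schwarz inequality gives
\[
H_A\le H_N+2\sqrt{2mC_1H_N}+2mC_1\le H_N+C\sqrt\delta\,N,
\]
with $C$ absolute. For small $\delta$ the joined path thus belongs to $\mathcal A$, and
\[
\E[e^{-H_A};\mathcal A]\ge\tfrac13\,q^{2m}e^{-C\sqrt\delta N}Z_N .
\]
Taking $\delta$ small and then $N$ large proves Eq.~\eqref{bridge}.

\subsection{Lower bound on $S(t)$}

We fix a large $A$ satisfying Eq.~\eqref{bridge}, and then take $\eta$ small, with $\eta<1/(3A)$ in particular. Put $C_2=2(C_1+1)$. A reset time $\sigma\ge t_*$, with $\tau=\tau(\sigma)$, is called \emph{admissible} if the trail $y([0,\sigma])$ has two properties:
\begin{itemize}
\item It lies below $y(\sigma)+\sqrt\tau$.
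\item The levels above $y(\sigma)-\sqrt\tau$ were visited only after time $\sigma-3A\tau$, and each has local time at most $C_2\sqrt\tau$.
\end{itemize}

The block that starts at $\sigma$ ends at the first reset $\sigma'$ after $\sigma+A\tau$, so it consists of whole epochs. Define $B$ and $Y_i$ as in Eq.~\eqref{Y}, with time and space measured from $\sigma$ and $y(\sigma)$. Let $Y_i'=C_2|I_i|/(\ell\tau)$ if $y(t_i)\le y(\sigma)+2\sqrt\tau$, and $Y_i'=0$ otherwise. Let $\mathcal G$ be the event that $B\in\mathcal A$ and that the following hold:
\begin{itemize}
\item[(i)] We have $\sigma'\le\sigma+2A\tau$. During $[\sigma+A\tau,\sigma']$ the prey stays within $\sqrt\tau/10$ of $y(\sigma+A\tau)$ and gains local time at most $\sqrt\tau$ at every level.
\item[(ii)] Every epoch of the block has $|I_i|\le\sqrt\tau/10$ and $Y_i+Y_i'\le A^{-2}$.
\item[(iii)] $\sum_iY_i\le H_A+1$ and $\sum_iY_i'\le8C_1C_2$.
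\end{itemize}
Conditionally on the past at $\sigma$, the probability that $B\in\mathcal A$ but $\mathcal G$ fails tends to zero as $\tau\to\infty$. For (i), this holds because the final stretch has a law independent of $\tau$. Condition (ii) and the first half of (iii) follow from Eqs.~\eqref{blocka} and \eqref{blockb}. For the second half, use Eq.~\eqref{blockc} with $\one_{(-\infty,2]}\le f\le\one_{(-\infty,3]}$. A path in $\mathcal A$ spends time at most $\frac72C_1$ below level $3$, so $\sum_iY_i'\le7C_1C_2+o(1)$.

\emph{Admissibility is preserved.} Suppose that the trail before $\sigma$ lies below $y(\sigma)+\sqrt\tau$, that $B\in\mathcal A$, and that (i) holds. By Eq.~\eqref{slow}, $\tau'=\tau(\sigma')$ satisfies $0.9\le\sqrt{\tau'/\tau}\le1.1$. The trail up to $\sigma'$ does not exceed $y(\sigma')+0.6\sqrt\tau$, which is less than $y(\sigma')+\sqrt{\tau'}$. The levels above $y(\sigma')-\sqrt{\tau'}$ lie above $y(\sigma)+[B(A)-1.2]\sqrt\tau$. They were therefore visited only after $\sigma\ge\sigma'-3A\tau'$, and their local time is at most $(C_1+1)\sqrt\tau\le C_2\sqrt{\tau'}$. Thus $\sigma'$ is admissible.

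\emph{Survival through a block.} Let $\sigma$ be admissible and let $\mathcal G$ hold. All the intervals $I_i$ of the block lie above $y(\sigma)-\sqrt\tau$. They can meet the trail laid before $\sigma$ only if $y(t_i)\le y(\sigma)+2\sqrt\tau$. That trail spends time at most $C_2\sqrt\tau\,|I_i|$ in $I_i$, and all of this time lies in the window where Eq.~\eqref{slow} applies. Hence
\[
p_i\le e^\eta(Y_i+Y_i').
\]
Since $H_A\le(a^*+2)A$, for small $\eta$ we obtain $\sum_ip_i\le H_A+2+8C_1C_2$. Also $p_i\le2A^{-2}$, so $\sum_ip_i^2\le1$ for large $A$. The inequality $\ln(1-p)\ge-p-p^2$, valid for $p\le\frac12$, now gives
\[
\prod_i(1-p_i)\ge e^{-H_A-3-8C_1C_2}\quad\text{on }\mathcal G .
\]
For small $\eta$, replacing $\mathcal A$ by $\mathcal G$ in Eq.~\eqref{bridge} loses at most a factor $2$. As $A$ is large, we conclude that
\begin{equation}\label{onestep}
\E\Big[\one_{\mathcal G}\prod_i(1-p_i)\,\Big|\,\text{past at }\sigma\Big]\ge e^{-(a^*+\eps/2)A}.
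\end{equation}

\emph{The first epoch.} By symmetry take $x_0<y_0$, and put $\tau=\tau(t_*)$. Consider the following requirements.
\begin{itemize}
\item There is no reset before $t_*+A\tau$.
\item The path $x_0+W$ stays below $(x_0+y_0)/2$ until $t_*+2A\tau$.
\item On $[0,t_*]$ the prey stays above $(x_0+y_0)/2$, and it ends above $y_0+\sqrt\tau$ and within $\sqrt\tau$ of its maximum.
\item With $\sigma=t_*$ and $\sigma'=t_1$, we have $B\in\mathcal A$ and (i).
\end{itemize}
They concern independent parts of the randomness, and each has positive probability. Together they imply that $T\ge t_1$ and that $t_1$ is admissible.

We now apply Eq.~\eqref{onestep} to successive blocks from $t_1$ on, and use Eq.~\eqref{repL}. Each block adds at least $e^{-\eta}A$ to $\Xi$, so at most $e^\eta\Xi(t)/A+1$ blocks are needed to pass time $t$. Hence
\begin{equation}\label{half2}
\limsup_{t\to\infty}\frac{-\ln S(t)}{\Xi(t)}\le e^{\eta}(a^*+\eps/2).
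\end{equation}
For small $\eta$, Eqs.~\eqref{half1} and \eqref{half2} give Eq.~\eqref{main}.

\section{Derivation of Eq.~\eqref{norm}}\label{app:norm}

\subsection{Upper bound}

Let the dynamics continue after capture, and put $R=\max_{s\le1}|y(s)-y_0|$. Let $\sigma_1$ be the first visit of the prey to $y_0$ after time $1$. The $j$th \emph{attempt} starts at $\sigma_j$, waits for the next reset, and ends with the epoch that follows this reset. Let $\sigma_{j+1}$ be the next visit to $y_0$.

Each reset chooses $s\le1$ with probability at least $M(1)$. A separation $z$ leads to capture within the epoch with probability $e^{-|z|/\ell}$. Given the past at $\sigma_j$, the attempt therefore succeeds with probability at least $c\,e^{-R/\ell}$. Since $R$ has a Gaussian tail, the index $N$ of the first success has $\E N\le c^{-1}\E\,e^{R/\ell}<\infty$.

An attempt has mean duration $2$ and leaves the prey at a finite mean distance from $y_0$. From distance $z$, the return time truncated at $t$ has mean at most $C|z|\sqrt t$. Given the past at $\sigma_j$, the mean of $\min(\sigma_{j+1}-\sigma_j,t)$ is thus at most $C\sqrt t$ for $t\ge1$. The same bound holds for $\min(\sigma_1,t)$. Since $T\le\sigma_{N+1}$, and the event $\{N\ge j\}$ is decided by time $\sigma_j$,
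\[
tS(t)\le\E\min(T,t)\le C\sqrt t\,(1+\E N).
\]
This is Eq.~\eqref{normU}.

\subsection{Lower bound}

We use Jensen's inequality in the form
\begin{equation}\label{jensen}
\E[e^{-U};G]\ge\Prob(G)\,e^{-\E U/\Prob(G)},\qquad U\ge0 .
\end{equation}
Choose coordinates with $x_0<0<y_0$. On paths that stay positive up to time $t$, the law of $y$ has density $y_0/y(t)$ with respect to the three-dimensional Bessel process started at $y_0$ \cite{RY}. Hence $S(t)$ is at least the mean of $\one\{T>t\}\,y_0/y(t)$ for a Bessel prey. The conditioning that led to Eq.~\eqref{repL} applies to this mean as well.

Fix a large $t_*$. Condition on the event that there is no reset in $[0,t_*]$ and that $x<0$ throughout this period. This event has positive probability and does not involve the prey. Denote the resulting law, with a Bessel prey, by $\Prob'$. For $\delta\in(0,1)$ let
\begin{equation}\label{G}
G=\{T\ge t_1,\ \ p_i\le\delta\text{ for all }i\ge1\}.
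\end{equation}

We first show that $\Prob'(G)\to1$ as $t_*\to\infty$. By the Dvoretzky--Erd\H{o}s test \cite{DE}, $y(u)\ge2u^{1/3}$ for all $u\ge t_*$, with probability tending to one. The oscillation of $W$ over an epoch has an exponential tail. By a union bound, with probability tending to one it is at most $t_*^{1/3}$ on $[t_*,t_1]$ and at most $t_i^{1/3}$ on every epoch $i\ge1$. On these events $T\ge t_1$ and $I_i\subset[t_*^{1/3},\infty)$ for all $i\ge1$, so
\[
\sup_ip_i\le\frac1{M(t_*)}\int_0^\infty ds\,\mu(s)\,\one\{y(s)\ge t_*^{1/3}\}.
\]
The right side tends to zero in mean, by dominated convergence. We may therefore fix $t_*$ with $\Prob'(G)\ge1-\delta$ and $M(t_*)\ge1-\delta$.

Next we bound the mean number of epochs that start after time $s$ and have $y(s)\in I_i$. Given $y(s)=w$, the mean future occupation density of the Bessel process at $z>0$ is $2z\min(w,z)/w\le2z$. For one epoch of a free Brownian prey, let $J=I_i-y(t_i)$ and let $\Delta$ be the displacement of the prey. By the same change of measure, an epoch that starts with the Bessel prey at $z$ has $w\in I_i$ with probability at most $z^{-1}\E[(z+\Delta)^+;\,w-z\in J]$. Resets occur at rate at most one, independently of the prey, and $0\in J$. The mean number in question is therefore at most
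\begin{multline*}
2\int dz\,\E[(z+\Delta)^+;\,w-z\in J]\\
\le2\,\E\big[|J|\,(w+|J|+|\Delta|)\big]=4\ell w+C .
\end{multline*}
The Bessel process has $\E'y(s)\le y_0+2\sqrt{2s/\pi}$. Equation~\eqref{p} then gives
\[
(1-\delta)\,\E'\sum_{t_i\le t}p_i\le C+8\ell\sqrt{\frac2\pi}\int_0^tds\,\sqrt s\,\mu(s).
\]

On $G$ we have $1-p_i\ge e^{-p_i/(1-\delta)}$. Also $1/y(t)\ge t^{-1/2}e^{-y(t)/\sqrt t}$. Apply Eq.~\eqref{jensen} under $\Prob'$ with
\[
U=\frac{y(t)}{\sqrt t}+\frac1{1-\delta}\sum_{t_i\le t}p_i .
\]
The first term has bounded mean for $t\ge1$. Since $\ell=\sqrt\kappa$, we obtain Eq.~\eqref{normL} with $8(1-\delta)^{-3}$ in place of $8+\eps$, and $\delta$ is arbitrary.

\section{Results for particular resetting strategies}\label{app:cases}

\subsection{Case $\lambda=0$ and power-law weights}

Uniform memory is the case $\alpha=0$. For large $t$,
\[
\beta(t)\sim
\begin{cases}
(1-\alpha)/t,&\alpha<1,\\
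1/[t\ln(t/t_m)],&\alpha=1,\\
(\alpha-1)\,t_m^{\alpha-1}\,t^{-\alpha},&\alpha>1 .
\end{cases}
\]
If $\alpha<3/2$, then $\tau(t)\to\infty$ and $\tau(t)/t\to0$. Both $\mu$ and $M$ are regularly varying, so $\phi(s;u)/\beta(t)\to1$ uniformly on windows of width $o(t)$ around $t$. The kernel is thus $\eta$-slow for every $\eta$. Integrating Eq.~\eqref{law} gives Eqs.~\eqref{uniform} and \eqref{power}.

If $\alpha=3/2$, then $\tau(t)/t\to(\kappa t_m/4)^{-1/3}$. For any given $\eta$, the kernel is $\eta$-slow once $t_m$ is large. Since $\Xi(t)\sim(\kappa t_m/4)^{1/3}\ln t$, Eq.~\eqref{main} gives Eq.~\eqref{critb}. The normalized weight has $\int_0^t\sqrt s\,\mu(s)ds\sim\frac12\sqrt{t_m}\ln t$, so Eq.~\eqref{norm} gives Eq.~\eqref{crita}. For $\alpha>3/2$, as for $\lambda>0$, this integral converges.

\subsection{Case $\lambda<0$}

Here $\phi(s;t)=|\lambda|e^{-|\lambda|(t-s)}/(1-e^{-|\lambda|t})$, and $\tau(t)\to(\kappa\lambda^2)^{-1/3}$. As $\lambda\to0^-$ this limit diverges, while its product with $|\lambda|$ tends to zero. For any given $\eta$, the kernel is therefore $\eta$-slow when $|\lambda|$ is small. Equation~\eqref{main} gives Eq.~\eqref{active}.

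For arbitrary $\lambda<0$, the event that no reset occurs gives
\[
S(t)\ge e^{-Qt}\operatorname{erf}\big(|x_0-y_0|/\sqrt{4Dt}\big),
\]
so $\Gamma_+\le Q$. For the other direction, repeat the argument of Appendix~\ref{app:upper} with blocks of unit length, in which $\phi\ge|\lambda|e^{-|\lambda|}$. A block contains a whole epoch with positive probability. Its trail then spends positive time in $I_i$, because $y(t_i)$ is almost surely an interior point of $I_i$. Each block thus contributes the same factor, smaller than one, and $\Gamma_->0$.

\section{Derivation of Eq.~\eqref{dim}}\label{app:dim}

For $d\ge2$, replace $I_i$ by the closed $\rho$-neighborhood of the set in Eq.~\eqref{I}. Equation~\eqref{rep} still holds, with
\[
p_i=V_i/t_i,\qquad V_i=\int_0^{t_i}ds\,\one\{y(s)\in I_i\}.
\]
The set $J=I_i-y(t_i)$ is independent of the past at $t_i$, and its volume $|J|$ has finite moments. The function $h(z)=\Prob(z\in J)$ equals $1$ for $r=|z|\le\rho$. For $r>\rho$ it is the decaying solution of $\ell^2\nabla^2h=h$, namely
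\[
h=\Big(\frac\rho r\Big)^{d/2-1}\frac{K_{d/2-1}(r/\ell)}{K_{d/2-1}(\rho/\ell)}.
\]
The identity $(x^{-\nu}K_\nu)'=-x^{-\nu}K_{\nu+1}$ shows that $\int_0^\infty rh\,dr$ is the bracket in Eq.~\eqref{omega}.

Given $t_i=u$, the time-reversed path of the prey, seen from $y(u)$, is a $d$-dimensional Brownian motion $B$ independent of $J$. The conditional mean of $V_i$ is therefore
\begin{equation}\label{m}
m(u)=\int_0^u\!ds\,\E\,h(B(s))\sim
\begin{cases}
\frac12\omega_2\ln u,&d=2,\\
\omega_d/(d-2),&d\ge3 .
\end{cases}
\end{equation}
The first line uses the large-time form $1/(4\pi D_ys)$ of the heat kernel, and the second uses the Newtonian Green function.

From any starting point, the mean time that $B$ spends in a fixed set $J$ up to time $n\ge1$ is at most $1+|J|\int_1^ns^{-d/2}ds$. By the Markov property, the second moment of this time is at most twice the square of that bound. Averaging over $J$ gives
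\begin{equation}\label{second}
\E[V_i^2\,|\,t_i=u]\le C\,m(n)^2,\qquad u\le n .
\end{equation}
By Eq.~\eqref{m}, it remains to prove that $-\ln S(t)\sim\int^tdu\,m(u)/u$.

\subsection{Upper bound}

Cut time, from some large value on, into consecutive blocks $[u,u+n]$ with $n=u/\ln^2u$. Let $X$ be the sum of $V_i$ over the epochs contained in a block, counting only the trail laid in that block. Measure the $t_i$ from the start of the block. Equation~\eqref{second} and Minkowski's inequality give
\[
(\E X^2)^{1/2}\le Cm(n)\sum_i\Prob(t_i\le n)^{1/2}\le Cn\,m(n).
\]
The epoch that straddles the end of the block would add at most $(\E\sum_{t_i\le n}V_i^2)^{1/2}\le C\sqrt n\,m(n)$ to the mean. Hence $\E X\sim\int_0^nm(s)ds\sim n\,m(u)$. Since $n\,m(u)/u\to0$, the inequality $e^{-x}\le1-x+x^2/2$ yields
\[
\E\,e^{-X/(u+n)}\le\exp\big[-(1+o(1))\,n\,m(u)/u\big].
\]
Different blocks have independent $X$, and $\sum_ip_i\ge X/(u+n)$ in each. Equation~\eqref{repU} gives $-\ln S(t)\ge(1+o(1))\int^tdu\,m(u)/u$.

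\subsection{Lower bound}

Condition on three events: there is no reset before a large time $t_*$, there is no capture up to time $1$, and $|x(1)-y(1)|\ge R$. Together they have positive probability. The conditional law $\Prob'$ leaves unchanged the Brownian increments after time $1$ and the resets after $t_*$.

Given $t_i=u\ge t_*$, the trail laid in $[0,1]$ contributes at most $1$ to $V_i$. Its mean contribution is at most $C/u$, because the density of $y(u)-y(1)$ is bounded by $C/u$. Equations~\eqref{m} and \eqref{second} apply to the rest of the trail, so
\begin{align*}
\E'\sum_{t_i\le t}p_i&\le C+\int_{t_*}^tdu\,\frac{m(u)}u,\\
\E'\sum_ip_i^2&\le C\int_{t_*}^\infty du\,\frac{m(u)^2}{u^2},
\end{align*}
with $C$ independent of $t_*$ and $R$. Choose $t_*$ so large that some $p_i$ exceeds $\delta$ with probability at most $\delta/2$. Then choose $R$ so large that $\Prob'(T<t_1)\le\delta/2$. The event $G$ of Eq.~\eqref{G} now has $\Prob'(G)\ge1-\delta$. Equations~\eqref{repL} and \eqref{jensen} give
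\[
-\ln S(t)\le C_\delta+(1-\delta)^{-2}\int_{t_*}^tdu\,\frac{m(u)}u .
\]
Since $\delta$ is arbitrary, Eq.~\eqref{dim} follows.

\end{document}
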